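\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rd}[1]{#1^{\uparrow}}
\newcommand{\gf}[1]{#1^{\circledast}}
\newcommand{\lf}[1]{#1^{\odot}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\drop}{\mathsf{drop}}

\title{The Query Complexity of Learning Session Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Session automata read words over an infinite alphabet and store fresh data
values in $k$ registers. Bollig, Habermehl, Leucker, and Monmege showed how to
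learn them from membership and equivalence queries. On a data deterministic
target with $n$ states, their algorithm asks up to $n^2(k!)^2\,2^{O(k)}$
queries. We remove one factor $k!$ and prove that the other is necessary. Let
$m$ be the number of residuals of the target language up to permutation of data
values, and fix the set of labels. We show that
(i)~every session automaton can be learned with $O(k^2m^2k!)$ queries, plus a
term logarithmic in the length of counterexamples,
(ii)~this is optimal up to a factor polynomial in $k$ and $\log m$, among
learners whose hypotheses have size polynomial in $m\cdot k!$,
(iii)~for data deterministic targets, $O(kn^2k!\log n)$ queries suffice, only
$O(kn)$ of them equivalence queries, and for large $n$ the total is optimal, in
the same sense, up to a factor $2^{O(k)}\log^3n$, and
(iv)~if one-way functions exist, then neither data deterministic session
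automata nor deterministic register automata can be learned in polynomial time,
whatever form the hypotheses take.
\end{abstract}

\section{Introduction}

Register automata, due to Kaminski and Francez \cite{KF}, read letters that
carry values from an infinite domain and compare these values with the contents
of finitely many registers. Tzevelekos \cite{Tz} added a test for values that
have never been read before. Bollig, Habermehl, Leucker, and Monmege
\cite{BHLM} then isolated the \emph{session automata}, which store only such
fresh values. Session automata have a canonical form and a decidable inclusion
problem. This makes them a natural target for Angluin's model of learning from
membership and equivalence queries \cite{An87}.

The learning theorem of \cite{BHLM} states that a session automaton with $k$
registers and label set $\Sigma$ can be inferred with
$O(k|\Sigma|N^2+N\log M)$ membership queries and $O(N)$ equivalence queries.
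Here $N$ is the number of states of the canonical automaton, and $M$ bounds the
length of counterexamples. The canonical automaton has to remember in which
order values were stored. Even for a data deterministic target with $n$ states,
the available bound is therefore $N\le n\cdot k!\cdot2^{O(k)}$, and the
algorithm does ask about $(k!)^2$ queries on some small targets
(Example~\ref{ex:square}). This leaves open how much of the dependence on $k$ is
inherent, and whether polynomial time can be achieved.

Later work has widened the range of learnable models. Frank, Milius, Rot, and
Urbat \cite{FMRU} learn automata with name allocation, which include session
automata, by a reduction to any learner over a finite alphabet, whose query
complexity they inherit. Moerman et al.\ \cite{MSSKS} learn nominal automata
with observation tables that are closed under permutations. For deterministic
nominal automata with $m$ orbits and dimension $k$, Zhou \cite{Zhou} obtains
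$m^{O(k)}/k^k$ queries. Tree-based learners for register automata
\cite{Dierl,FJST} save many tests in practice. Balachander et al.\ \cite{BFGT}
achieve polynomial time with an additional memorability oracle, measured in the
size of a minimal automaton with a fixed permutation policy. Lower bounds are
known for finite-state machines without data \cite{BDGW,KGV}. We know of no
earlier lower bound in terms of the number of registers.

In this paper, we measure a language by its \emph{index} $m$, the number of its
residuals up to permutation of the values that are still in use. For fixed
$\Sigma$, we show the following.
\begin{enumerate}
\item[(i)] All session automata can be learned with $O(k^2m^2k!+km\log M)$
  membership queries and $O(km)$ equivalence queries, in time
  $k!\cdot\mathrm{poly}(m,k,M)$ (Theorem~\ref{thm:upper}).
\item[(ii)] For $m\ge Ck\log(2k)$, every learner whose hypotheses have a number
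  of states polynomial in $m\cdot k!$ needs $\Omega(m^2k!/\log^2(m\cdot k!))$
  queries (Corollary~\ref{cor:lower}). So (i) is optimal in both parameters, up
  to a factor polynomial in $k$ and $\log m$.
\item[(iii)] On data deterministic targets, the algorithm of (i) replaces the
  factor $(k!)^2\,2^{O(k)}$ of \cite{BHLM} by $k!\cdot2^{O(\sqrt k)}$
  (Corollary~\ref{cor:det}). If computation is free, then $O(kn^2k!\log n)$
  membership queries and $O(kn)$ equivalence queries suffice
  (Theorem~\ref{thm:halving}). For $n\ge Ck^42^k$, we prove a lower bound of
  $n^2k!/(2^{O(k)}\log^2n)$, again for hypotheses of size polynomial in
  $n\cdot k!$.
\item[(iv)] If one-way functions exist, then no choice of hypotheses allows
  learning in polynomial time, even for data deterministic targets
  (Theorem~\ref{thm:crypto}). The same holds for deterministic register
  automata.
\end{enumerate}
For $n$ polynomial in $k$, our bounds in terms of $n$ do not meet: the lower
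bound is $2^{(1-o(1))k\log\log k}$. It still excludes a dependence on $k$ that
is exponential with a constant base.

Our algorithm combines three existing ideas: marking the last use of a value
\cite{BS,PMS}, measuring progress by orbits and their symmetry groups
\cite{MSSKS}, and processing counterexamples by binary search \cite{RS}. The
second learner is a halving argument in the style of \cite{HPRW,CF}. The query
lower bounds use a teacher who answers according to a language outside the
hypothesis class, as in \cite{An90,HPRW}. The new ingredients are a matching
argument that keeps a small target consistent with these answers, and a way to
permute registers in a model that cannot move values. Making membership queries
useless by authentication goes back to Angluin and Kharitonov \cite{AK}. Here, a
hidden order of the registers does the authentication.

\paragraph{Outline.}
Section~\ref{sec:prelim} recalls session automata and the learning model.
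Section~\ref{sec:index} defines the index. The learning algorithms are given in
Section~\ref{sec:learn}, and the lower bounds in Section~\ref{sec:lower}.

\section{Data Words and Session Automata}\label{sec:prelim}

We write $[j]=\{1,\dots,j\}$ and $\Sym_j$ for the group of permutations of
$[j]$. Logarithms are to base $2$. Let $\Sigma$ be a finite set of
\emph{labels} and $D$ an infinite set of \emph{values}. A \emph{data word} is a
word over $\Sigma\times D$. We write $w\approx w'$ if $w'$ results from $w$ by
an injective renaming of values. A \emph{data language} is a set of data words
closed under $\approx$. The \emph{session} of a value in $w$ is the interval
from its first to its last occurrence. A word is \emph{$k$-bounded} if no
position lies in more than $k$ sessions. A language is $k$-bounded if all its
words are.

\begin{defi}[\cite{KF,Tz,BHLM}]
A \emph{fresh-register automaton} is a finite automaton with one initial state
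and a non-empty finite set of registers, which are initially empty. A
transition reads a letter $(a,d)$ and has one of three forms, where $r$ is a
register:
\begin{itemize}
\item $(a,\rd r)$ requires that $r$ holds $d$;
\item $(a,\gf r)$ requires that $d$ has not been read before, and writes $d$
  into $r$;
\item $(a,\lf r)$ requires that no register holds $d$, and writes $d$ into $r$.
\end{itemize}
The language $L(\A)$ of $\A$ consists of the data words with a run ending in a
final state. A \emph{session automaton} has no transitions of the third form,
and a \emph{register automaton} has none of the second. A session automaton is
\emph{data deterministic} if, for each state and each $a\in\Sigma$, there is at
most one outgoing transition $(a,\rd r)$ for each $r$, and at most one outgoing
transition of the form $(a,\gf r)$ in total.
\end{defi}

No value is ever held by two registers. Hence a data deterministic automaton
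has at most one run on each word. In any fresh-register automaton, a path from
the initial state underlies a run on some data word if, and only if, it reads no
register before writing it: one can use a new value at every write.

We use the following results of \cite{BHLM}. The languages of session automata
with $k$ registers are $k$-bounded. They are effectively closed under union,
intersection, and complement relative to the set of $k$-bounded words. Their
inclusion problem is decidable.

A \emph{learner} is a deterministic algorithm that interacts with a teacher who
knows a target language $L$. A \emph{membership query} asks whether a data word
is in $L$. An \emph{equivalence query} submits a hypothesis $\Hy$. The teacher
either confirms that $L(\Hy)=L$, which ends the interaction, or returns a word
on which the two languages differ. Bounds that involve $M\ge2$ must hold at
every moment at which no counterexample received so far is longer than $M$.

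\section{Residuals up to Permutation}\label{sec:index}

We cut a data word into two parts and record the values that cross the cut. A
\emph{prefix of arity $j$} is a pair $x=(u,\bar d)$, where $u$ is a data word
and $\bar d$ is a $j$-tuple of distinct values that occur in $u$. A
\emph{suffix of arity $j$} is a pair $s=(\bar e,v)$, where $\bar e$ is a
$j$-tuple of distinct values that occur in the data word $v$. We put
$x\cdot s=uv'$, where $v'$ is obtained by renaming $v$ injectively so that $e_i$
becomes $d_i$ and all other values become values not in $u$. This word is unique
up to $\approx$.

For a $j$-tuple $\bar t$ and $\pi\in\Sym_j$, let
$\bar t\pi=(t_{\pi(1)},\dots,t_{\pi(j)})$. This is a right action. It extends to
prefixes and suffixes by acting on their tuples, and
$x\pi\cdot s\pi\approx x\cdot s$.

\begin{defi}
Let $L$ be a data language. The \emph{residual} of a prefix $x$ is the set of
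suffixes $s$ of the same arity with $x\cdot s\in L$. We write $x\equiv_Ly$ if
$x$ and $y$ have the same arity and the same residual. They are \emph{conjugate}
if $x\pi\equiv_Ly$ for some $\pi$. Let $m_j=m_j(L)$ be the number of conjugacy
classes of prefixes of arity $j$. We call $L$ an \emph{$(m,k)$-language} if it
is $k$-bounded and its \emph{index} $m_0+\dots+m_k$ is at most $m$.
\end{defi}

\begin{lem}\label{lem:index}
Let $\A$ be a session automaton with $n$ states and $k$ registers. Then $L(\A)$
is an $(m,k)$-language for some $m$. If $\A$ is data deterministic, then
$m_j\le n\binom kj+1\le2n\binom kj$ for all $j\le k$.
\end{lem}

\begin{proof}
For a prefix $x=(u,\bar d)$, let $R(x)$ be the set of pairs $(q,\bar r)$ such
that some run on $u$ ends in state $q$ with $d_i$ in register $r_i$ for all $i$.
Consider a run on $x\cdot s=uv'$. Each $d_i$ occurs in $v'$ and is not fresh
there, so it must still be in a register after $u$. No other value stored at
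that moment occurs in $v'$. Hence the residual of $x$ depends only on $R(x)$,
which ranges over a finite set.

If $\A$ is data deterministic, then $R(x)$ is empty or a singleton
$\{(q,\bar r)\}$. In the second case $R(x\pi)=\{(q,\bar r\pi)\}$, so the
conjugacy class of $x$ depends only on $q$ and the set $\{r_1,\dots,r_j\}$.
\end{proof}

Conversely, Theorem~\ref{thm:upper} will show that every $(m,k)$-language is
recognized by a session automaton.

Prefixes are extended one letter at a time. A \emph{step of arity $j$} is a
triple $\alpha=(a,i,o)$ with $a\in\Sigma$, $i\in[j]\cup\{\new\}$, and
$o\in\{\keep,\drop\}$. It says which value comes next, and whether this value
will be used again. For a $j$-tuple $\bar t$ and an element $t$, let
\[
\bar t[\alpha,t]=
\begin{cases}
\bar t\text{ with }t\text{ appended}&\text{if }i=\new\text{ and }o=\keep,\\
\bar t\text{ with }t_i\text{ deleted}&\text{if }i\in[j]\text{ and }o=\drop,\\
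\bar t&\text{otherwise.}
\end{cases}
\]
For $x=(u,\bar d)$, we put $x\alpha=(u(a,d),\bar d[\alpha,d])$, where $d=d_i$ if
$i\in[j]$, and $d$ is a value not in $u$ if $i=\new$.

\section{Learning Session Automata}\label{sec:learn}

\subsection{The Learning Algorithm}

The learner keeps a number $\kappa\ge1$ of registers. For each $j\le\kappa$, it
keeps a set $U_j$ of prefixes and a set $V_j$ of suffixes of arity $j$. Let $U$
be the union of the $U_j$. For prefixes $x,y$ of arity $j$, we write $x\sim y$
if
\[
x\pi\cdot s\in L\iff y\pi\cdot s\in L
\qquad\text{for all }\pi\in\Sym_j\text{ and }s\in V_j .
\]
Both $x\sim y$ and $x\equiv_Ly$ imply $x\pi\sim y\pi$ for every $\pi$. In
particular, $\Gamma(y)=\{\pi\mid y\pi\sim y\}$ is a subgroup of $\Sym_j$. The
learner maintains the invariant
\begin{equation}\label{eq:inv}
x\pi\not\sim y\quad\text{for all distinct }x,y\in U_j\text{ and all }\pi\in\Sym_j,
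\end{equation}
which gives $|U_j|\le m_j$.

A step $(a,i,o)$ of arity $j$ is \emph{admissible} if $i\neq\new$ or $j<\kappa$.
The table $(U,V)$ is \emph{closed} if, for every $x\in U$ and every admissible
step $\alpha$ of the arity of $x$, there are $y\in U$ and $\sigma$ with
$x\alpha\sim y\sigma$. In that case we fix one such pair and call it
$\mathrm{next}(x,\alpha)$. The set $U$ always contains the empty prefix
$x_\varepsilon=(\varepsilon,())$.

\begin{defi}\label{def:hyp}
The \emph{hypothesis} $\Hy$ of a closed table is the following session automaton
with registers $[\kappa]$. Its states are the pairs $(x,\bar r)$, where
$x\in U_j$ and $\bar r$ is a $j$-tuple of distinct registers, called the
\emph{listed} ones. The initial state is $(x_\varepsilon,())$. The final states
are the $(x,())$ with $x=(u,())$ and $u\in L$.

Let $(x,\bar r)$ be a state, $\alpha=(a,i,o)$ an admissible step, and
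$\mathrm{next}(x,\alpha)=(y,\sigma)$. Let $r$ be the least unlisted register if
$i=\new$, and $r=r_i$ otherwise. There is a transition from $(x,\bar r)$ to
$(y,\bar r[\alpha,r]\sigma^{-1})$. It is labelled $(a,\gf r)$ if $i=\new$, and
$(a,\rd r)$ otherwise.
\end{defi}

Thus $\Hy$ guesses, at each letter, whether the value will occur again. The next
lemma uses the fact that wrong guesses never lead to acceptance.

\begin{lem}\label{lem:break}
Let $w$ be a $\kappa$-bounded word of length at most $M$ on which $L(\Hy)$ and
$L$ differ. With $O(\log M)$ membership queries, one can find $x\in U$, an
admissible step $\alpha$ with $\mathrm{next}(x,\alpha)=(y,\sigma)$, and a suffix
$s$ such that exactly one of $x\alpha\cdot s$ and $y\sigma\cdot s$ is in $L$.
\end{lem}

\begin{proof}
Let $w_{>t}$ be the part of $w$ after position $t$. Let $O_t$ be the set of
values that occur both in the first $t$ letters and in $w_{>t}$. We build a run
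of $\Hy$ on $w$, through states $(x_t,\bar r_t)$, in which the registers
$\bar r_t$ hold exactly the values in $O_t$. Let $(a,d)$ be letter $t+1$. If
$d\in O_t$, we take the index $i$ of its register in $\bar r_t$. Otherwise $d$
is fresh, and we take $i=\new$. This is admissible, because position $t+1$ then
lies in $|O_t|+1$ sessions. We take $o=\keep$ if $d\in O_{t+1}$, and $o=\drop$
otherwise.

No other run on $w$ is accepting. Indeed, a kept value stays in a listed
register until it is read and dropped, and final states list no register. So, in
an accepting run, every kept value occurs again. A dropped value cannot occur
again: it is not fresh, only listed registers are read, and a register returns
to the list only when it is overwritten. Hence an accepting run makes exactly
the choices above.

Let $\bar e_t$ be the contents of $\bar r_t$, let $s_t=(\bar e_t,w_{>t})$, and
let $f(t)$ be the truth value of $x_t\cdot s_t\in L$. Then $f(0)$ says whether
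$w\in L$, and $f(|w|)$ says whether $w\in L(\Hy)$. These differ, so binary search
finds $t$ with $f(t)\neq f(t+1)$. Let $\alpha$ be the step taken at letter
$t+1$, let $d$ be the value of this letter, and let
$\mathrm{next}(x_t,\alpha)=(x_{t+1},\sigma)$. By Definition~\ref{def:hyp},
$\bar e_{t+1}\sigma=\bar e_t[\alpha,d]$. For $s=s_{t+1}\sigma$, we therefore have
\[
x_t\alpha\cdot s\approx x_t\cdot s_t
\qquad\text{and}\qquad
x_{t+1}\sigma\cdot s\approx x_{t+1}\cdot s_{t+1}.\qedhere
\]
\end{proof}

\paragraph{Algorithm 1.}
Start with $\kappa=1$, $U_0=\{x_\varepsilon\}$, and all other sets empty. Repeat
the following.
\begin{enumerate}
\item While some $x\alpha$ violates closedness, add it to $U$.
\item Submit the hypothesis $\Hy$. Stop if the teacher confirms it.
\item If the counterexample is not $\kappa$-bounded, raise $\kappa$ to its least
  bound. Otherwise, add the suffix $s$ of Lemma~\ref{lem:break} to the set $V_j$
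  of its arity.
\end{enumerate}

\begin{thm}\label{thm:upper}
Algorithm~1 learns every $(m,k)$-language, without knowing $m$ or $k$. It asks
$O(km)$ equivalence queries and
\[
O\Bigl(k^2|\Sigma|\sum_{j=0}^kj!\,m_j(m_{j-1}+m_j+m_{j+1})+km\log M\Bigr)
\le O\bigl(k^2|\Sigma|\,m^2k!+km\log M\bigr)
\]
membership queries, where we read $m_{-1}$ and $m_{k+1}$ as $0$. Its hypotheses
have at most $k$ registers and at most $\sum_{j\le k}m_j\,k!/(k-j)!\le m\cdot k!$
states. It runs in time $k!\cdot\mathrm{poly}(m,k,|\Sigma|,M)$.
\end{thm}

\begin{proof}
Step~1 preserves \eqref{eq:inv}. So does step~3, since it can only refine $\sim$.
A counterexample that is not $\kappa$-bounded is rejected by $\Hy$ and hence
belongs to $L$. Therefore $\kappa\le k$ throughout, and $\kappa$ is raised fewer
than $k$ times. The bound on the size of hypotheses follows from
$|U_j|\le m_j$.

Suppose that step~3 adds $s$ to $V_j$, with $x,\alpha,y,\sigma$ as in
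Lemma~\ref{lem:break}. Write $\sim$ for the old relation and $\sim'$ for the new
one, so that $x\alpha\sim y\sigma$ and $x\alpha\not\sim'y\sigma$. If there are no
$y'\in U_j$ and $\sigma'$ with $x\alpha\sim'y'\sigma'$, then $U_j$ grows in the
next step~1. If there are, then $y'\sigma'\sim y\sigma$, and \eqref{eq:inv} gives
$y'=y$. In this case $\sigma'\sigma^{-1}$ belongs to the old group $\Gamma(y)$
but not to the new one. A strictly decreasing chain of subgroups of $\Sym_j$ has
at most $3j/2$ steps \cite{CST}. Hence
\[
|V_j|\le(1+3j/2)\,m_j ,
\]
and the algorithm stops after $O(km)$ equivalence queries.

Call the elements of $U$ and their extensions by an admissible step
\emph{rows}. There are $O(k|\Sigma|(m_{j-1}+m_j+m_{j+1}))$ rows of arity $j$. For
each such row $x$, the learner asks for the $j!\,|V_j|$ words $x\pi\cdot s$ and
stores the answers. These answers determine $\sim$ on \emph{all} permuted rows
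$x\pi$, so permuted rows need no queries of their own. In addition, there are at
most $m_0$ queries for the final states and $O(\log M)$ for each counterexample.
This gives the stated number.

For the running time, note that all queried words have length at most $m+M$. It
remains to compute $\sim$ on the permuted rows without comparing them in pairs.
For each $j$, form a Moore machine whose states are the pairs $(x,\pi)$ with $x$
a row of arity $j$ and $\pi\in\Sym_j$. Its input letters are the adjacent
transpositions $\tau$, which lead from $(x,\pi)$ to $(x,\pi\tau)$. The output of
$(x,\pi)$ is the vector of answers for $x\pi\cdot s$, with $s\in V_j$. Two states
$(x,\pi)$ and $(y,\sigma)$ are equivalent exactly when $x\pi\sim y\sigma$.
Hopcroft's algorithm \cite{Hop} computes this equivalence in time
$k!\cdot\mathrm{poly}(m,k,|\Sigma|)$. It is needed once after each of the $O(km)$
changes of the table.
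\end{proof}

By Lemma~\ref{lem:index}, the theorem applies to every session automaton. The
canonical automaton of \cite{BHLM} can be computed from the last hypothesis
without further queries. We do not claim that $m$ is always smaller than $N$,
but interleaving the two learners costs at most about twice as many queries as
the cheaper one.

\subsection{Data Deterministic Targets}

We need the estimate
\begin{equation}\label{eq:inj}
\sum_{j=0}^k\binom kj^2j!
=k!\sum_{i=0}^k\binom ki\frac1{i!}
\le k!\sum_{i\ge0}\Bigl(\frac{k^{i/2}}{i!}\Bigr)^2
\le k!\,e^{2\sqrt k}.
\end{equation}

\begin{cor}\label{cor:det}
On a data deterministic target with $n$ states and $k$ registers, Algorithm~1
asks $O(k2^kn)$ equivalence queries and
$O(k^3|\Sigma|\,n^2k!\,e^{2\sqrt k}+k2^kn\log M)$ membership queries. It runs in
time $k!\cdot2^{O(k)}\,\mathrm{poly}(n,|\Sigma|,M)$.
\end{cor}

\begin{proof}
Insert $m_j\le2n\binom kj$ into Theorem~\ref{thm:upper}, and use
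$\binom k{j\pm1}\le k\binom kj$ and \eqref{eq:inj}.
\end{proof}

The gain over \cite{BHLM} is not only a matter of analysis.

\begin{exa}\label{ex:square}
Let $\Sigma=\{a_0,\dots,a_k\}$, and take $2k+1$ states in a line, of which the
last is final. Each of the first $k$ links carries all transitions
$(a_r,\gf r)$ with $r\in[k]$. The last $k$ links carry
$(a_0,\rd1),\dots,(a_0,\rd k)$, in this order. The automaton is data
deterministic. In the symbolic normal form of \cite{BHLM}, its language consists
of the words $u_\pi v_\pi$ with $\pi\in\Sym_k$, where
\[
u_\pi=(a_{\pi(1)},\gf1)\cdots(a_{\pi(k)},\gf k),\qquad
v_\pi=(a_0,\rd{\pi^{-1}(1)})\cdots(a_0,\rd{\pi^{-1}(k)}).
\]
The final observation table of \cite{BHLM} must have every $u_\pi$ as a row. To
separate these rows, it must have all but one of the $v_\pi$ as columns. The
words $u_\pi v_\sigma$ are normal forms of pairwise inequivalent data words, so
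filling the table takes at least $k!(k!-1)$ membership queries.
\end{exa}

If we count only queries, then the factor $e^{2\sqrt k}$ can be removed, and
polynomially many equivalence queries are enough.

\begin{thm}\label{thm:halving}
Given $n$ and $k$, data deterministic session automata with $n$ states and $k$
registers can be learned with at most $3nk|\Sigma|+1$ equivalence queries and
$O(k|\Sigma|\,n^2k!\log(2n))$ membership queries. The hypotheses have at most $k$
registers and at most $4n\,k!\,e^{2\sqrt k}$ states.
\end{thm}

\begin{proof}
The number of possible target languages is at most
\[
2^n(n+1)^{nk|\Sigma|}(nk+1)^{n|\Sigma|}\le(n+1)^{3nk|\Sigma|}.
\]
The learner keeps the set $W$ of those that agree with all answers so far. Let
$\epsilon=1/(8n\,k!)$. If some word is accepted by at least an
$\epsilon$-fraction of $W$ and rejected by at least an $\epsilon$-fraction, the
learner asks for its membership. This multiplies $|W|$ by at most $1-\epsilon$,
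so it happens at most $3nk|\Sigma|\ln(n+1)/\epsilon$ times.

Otherwise, let $G$ be the majority vote of $W$. It is a $k$-bounded data
language, and on each word less than an $\epsilon$-fraction of $W$ disagrees with
it. Put $N_j=2n\binom kj$. We claim that $m_j(G)<2N_j$ for all $j\le k$.

Suppose that some $2N_j$ prefixes of arity $j$ are pairwise non-conjugate for
$G$. For each $L\in W$, they fall into at most $N_j$ conjugacy classes, by
Lemma~\ref{lem:index}. So at least $N_j$ pairs of them are conjugate for $L$.
There are fewer than $2N_j^2$ pairs and $j!$ permutations. Hence there are two of
these prefixes, $x$ and $y$, and a permutation $\pi$ such that $x\pi\equiv_Ly$
holds for a fraction of $W$ that is at least
\[
\frac1{2N_j\,j!}\ge\frac1{4n\,k!}=2\epsilon .
\]
Choose $s$ such that $G$ contains exactly one of $x\pi\cdot s$ and $y\cdot s$.
Each language in this fraction disagrees with $G$ on one of these two words. On
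one of them, at least an $\epsilon$-fraction of $W$ therefore disagrees with $G$,
a contradiction.

By the claim, Theorem~\ref{thm:upper}, and \eqref{eq:inj}, the language $G$ has a
session automaton of the stated size. The learner submits it. A counterexample
multiplies $|W|$ by less than $\epsilon\le1/(n+1)$, so there are at most
$3nk|\Sigma|$ counterexamples.

All of this is effective. Both $G$ and the set of words suitable for a membership
query are Boolean combinations of languages in $W$, relative to the $k$-bounded
words. The automaton for $G$ is found by simulating Algorithm~1 with target $G$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

From now on, $\{0,1\}\subseteq\Sigma$. Our teacher will pretend that the target
checks whether a string of bits is a palindrome. No small hypothesis can do
this. We show that a small target can nevertheless agree with many such answers,
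by keeping a fingerprint of the string in the order of its registers.

\subsection{Programs over a Permutation Group}

Let $\Pi$ be a finite group. A \emph{program} of length $\lambda$ and width $p$
consists of partial maps $\delta_{i,\beta}\colon[p]\to[p]\times\Pi$, for
$i\in[\lambda]$ and $\beta\in\{0,1\}$. A \emph{configuration} is a pair
$(c,g)\in[p]\times\Pi$. If $\delta_{i,\beta}(c)=(c',\rho)$, then the bit $\beta$
at position $i$ leads from $(c,g)$ to $(c',\rho g)$. The program \emph{accepts}
a pair $(z,\varphi)\in\{0,1\}^\lambda\times\Pi$ if $z$ leads from $(1,\id)$ to
$(1,\varphi)$.

\begin{lem}\label{lem:match}
Let $p,\ell\ge1$. Let $X$ be a set of at most $p^2|\Pi|$ pairs $(z,\varphi)$ in
which $z\in\{0,1\}^{2\ell}$ is not a palindrome. There is a program of length
$2\ell$ and width $2p$ that leads from $(1,\id)$ to $(1,\id)$ on every palindrome
and accepts no pair in $X$.
\end{lem}

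\begin{proof}
We construct numbers $p=p_0\le\dots\le p_\ell$ and total maps
$\delta_{i,\beta}\colon[p_{i-1}]\to[p_i]\times\Pi$, for $i\le\ell$, whose first
components are injective. The second half of the program undoes the first:
whenever $\delta_{i,\beta}(c)=(c',\rho)$, we put
$\delta_{2\ell+1-i,\beta}(c')=(c,\rho^{-1})$. This already settles the
palindromes.

Write $z$ as $z'$ followed by the reversal of $z''$, with
$z',z''\in\{0,1\}^\ell$. The pair $(z,\varphi)$ is accepted if, and only if, $z'$
started in $(1,\id)$ and $z''$ started in $(1,\varphi)$ reach the same
configuration. Let $i$ be the last position with $z'_i\ne z''_i$. After position
$i$, both computations apply the same injective maps. It therefore suffices to
keep their configurations apart just after position $i$. Let $X_i$ be the set of
pairs in $X$ whose last difference is at $i$.

Suppose that the maps before position $i$ are fixed. Each pair in $X_i$ then
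gives two configurations after $i-1$ bits. Let $(c,g)$ be the one that reads $0$
next, and $(c',g')$ the one that reads $1$. We say that the pair \emph{forbids}
the triple $(c,c',g{g'}^{-1})$. Form a bipartite graph on two copies of
$[p_{i-1}]$, joining $c$ to $c'$ if some triple $(c,c',\sigma)$ is not forbidden.
At most $|X_i|/|\Pi|$ edges are missing. By K\H onig's theorem, the size $\nu$ of
a maximum matching equals that of a minimum vertex cover. Such a cover meets at
most $\nu p_{i-1}$ edges, so
\[
p_{i-1}-\nu\le\frac{|X_i|}{p_{i-1}|\Pi|}\le\frac{|X_i|}{p\,|\Pi|}.
\]
Fix a maximum matching, and put $\delta_{i,0}(c)=(c,\id)$. If $c'$ is matched
with $c$, put $\delta_{i,1}(c')=(c,\sigma)$, where $(c,c',\sigma)$ is not
forbidden. Send the unmatched $c'$ to distinct new states, with the group element
$\id$. The two configurations of a pair in $X_i$ could now meet only if $c'$ were
matched with $c$ and $g=\sigma g'$. That choice of $\sigma$ was forbidden.

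Finally, $p_i=p_{i-1}+(p_{i-1}-\nu)$, and summing over $i$ gives
$p_\ell\le p+|X|/(p|\Pi|)\le2p$.
\end{proof}

\subsection{From Programs to Data Languages}

We give two ways of encoding pairs $(z,\varphi)$, with $z\in\{0,1\}^{2\ell}$, by
data words called \emph{rounds}. In each encoding, all rounds have the same
length $\Lambda$, and each pair is encoded by some round. The bits of $z$ are the
labels at fixed positions, and all other labels are $0$. A round determines its
pair.

A \emph{chain} is a concatenation of zero or more rounds with pairwise disjoint
sets of values. For a program $P$, let $L_P$ be the set of chains in which every
round encodes a pair accepted by $P$. Let $G$ be the set of chains in which every
round encodes a pair $(z,\id)$ with $z$ a palindrome.

\paragraph{The direct encoding.}
Here $\Pi=\Sym_k$. A round for $(z,\varphi)$ is a word
\[
(0,d_1)\cdots(0,d_k)\;(z_1,e_1)\cdots(z_{2\ell},e_{2\ell})\;(0,d'_1)\cdots(0,d'_k),
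\]
where the $d_i$ are distinct, each $e_i$ is any one of them, and
$d'_{\varphi(i)}=d_i$.

\begin{lem}\label{lem:direct}
In the direct encoding, if $P$ has length $2\ell$ and width $2p$, then $L_P$ is a
$(4p\ell+3k+1,k)$-language.
\end{lem}

\begin{proof}
Chains are $k$-bounded. Empty residuals account for at most $k+1$ classes. Let
$x$ be a prefix with non-empty residual. Its tuple must list exactly those values
of the unfinished round that have not yet appeared in the last block.

If $x$ ends after $i\le k$ letters of the first block, order its tuple as
$(d_1,\dots,d_i)$. If it ends after $1\le i<k$ letters of the last block, order
the remaining values as they must appear. In both cases the residual then depends
only on $i$, which gives $2k$ classes. If $x$ ends after $i\ge1$ bits, with $P$
in configuration $(c,g)$, put each $d_\theta$ at place $g(\theta)$ of the tuple.
The residual then depends only on $(i,c)$, which gives at most $4p\ell$ classes.
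\end{proof}

A session automaton cannot move a value to another register. To obtain small data
deterministic targets, we let the input replace all values by fresh ones, again
and again.

\paragraph{The refreshing encoding.}
Let $b,t\ge1$ and $h=tb$. Split $[h]$ into $t$ \emph{blocks} of size $b$, and let
$\Pi$ be the group of permutations that map each block to itself, so
$|\Pi|=(b!)^t$. A round has $h$ \emph{threads}, numbered by $[h]$, each with a
current value. A \emph{pass} on a block $B$ visits every thread in $B$ exactly
once, in any order. A visit consists of two letters: the current value of the
thread, and a fresh value, which becomes its current value. A round for
$(z,\varphi)$ consists of
\begin{enumerate}
\item $h$ fresh values, which start the threads $1,\dots,h$;
\item for $i=1,\dots,2\ell$: a letter with label $z_i$ and a fresh value,
  followed by $3b$ passes on each block in turn;
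\item the $h$ current values, with that of thread $\theta$ at place
  $\varphi(\theta)$.
\end{enumerate}

\begin{lem}\label{lem:refresh}
In the refreshing encoding, if $P$ has length $2\ell$ and width $2p$, then $L_P$
is recognized by a data deterministic session automaton with $tb+1$ registers and
$O(p\ell\,tb^22^b)$ states.
\end{lem}

\begin{proof}
The registers are $0,1,\dots,h$. The automaton first writes $h$ fresh values into
$1,\dots,h$. It then maintains the following invariant between the bits of $z$.
If $P$ is in configuration $(c,g)$, then the control state records $c$ and the
position in $z$, and the current value of thread $\theta$ is in register
$g(\theta)$. Register $0$ is spare.

On the bit $z_i$, the automaton writes the accompanying value into register $0$.
Let $\delta_{i,z_i}(c)=(c',\rho)$; there is no transition if this is undefined.
On each block, write $\rho$ as a product of $b$ factors, each a transposition or
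the identity. A transposition $(r\;r')$ is carried out by the three \emph{moves}
$r\to0$, $r'\to r$, and $0\to r'$. The identity is carried out by three moves
that do nothing.

Each move takes one pass. Let $Z$ be the set of the $b$ registers that hold the
current values of the block before the move. The move is a map $f$ on $Z$ that
fixes all registers but at most one, which it sends to a register holding no
current value. The automaton repeats the following $b$ times. It reads any
register $r\in Z$ that it has not yet read in this pass, and it writes a fresh
value into $f(r)$. This takes at most $(b+1)2^b$ states, to remember the set of
registers read and the pending $r$.

A write never affects an unread register of $Z$, nor a current value of another
thread. So these $2b$ transitions can be taken exactly on the passes on this
block, and they move a thread from register $r$ to register $f(r)$. After all
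moves, thread $\theta$ is in register $\rho g(\theta)$, and the invariant is
restored.

After the last bit and its passes, provided that $c=1$, the automaton reads the
registers $1,\dots,h$ in this order. This succeeds exactly when $\varphi=g$. It
then returns to the initial state, which is the only final state. Every value
read from a register was written in the same round, so the language is $L_P$.
The automaton is data deterministic by construction. There are $O(p\ell)$
program transitions, each with $3bt$ passes, which gives the number of states.
\end{proof}

The next lemma holds for both encodings. Its proof has to allow for hypotheses
that store information in the set of their non-empty registers. This is the
reason for using several rounds.

\begin{lem}\label{lem:fool}
Let $\Hy$ be a fresh-register automaton with $K$ registers and at most
$2^{\ell-1}$ states. Then $L(\Hy)$ and $G$ differ on a word of length
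$(K+1)^2\Lambda$.
\end{lem}

\begin{proof}
Let $T=(K+1)^2$, and suppose that $\Hy$ accepts all words in $G$ with $T$ rounds.
For each of the $2^{\ell T}$ sequences of $T$ palindromes of length $2\ell$, fix
a word in $G$ with these bits and an accepting run on it. Record, for each round,
the state and the set of non-empty registers just after bit $\ell$.

These sets only grow, so there are at most $(T+1)^K$ possible sequences of them.
As $T+1\le2^{K+2}$, we have $(T+1)^K<2^T$. Hence there are fewer than
$2^{(\ell-1)T}2^T=2^{\ell T}$ records, and two different sequences of palindromes
have the same record. Say that they differ in round $j$. Follow the path of the
first run up to bit $\ell$ of round $j$, and the path of the second run from
there on. The resulting path ends in a final state and reads no register before
writing it. So it underlies an accepting run on some word of length $T\Lambda$.
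The bits in the $j$-th factor of length $\Lambda$ of this word do not form a
palindrome, so the word is not in $G$.
\end{proof}

\subsection{The Number of Queries}

\begin{thm}\label{thm:lower}
Let $p,\ell,k,b,t\ge1$. Consider a learner whose hypotheses are fresh-register
automata with at most $2^{\ell-1}$ states and any number of registers.
\begin{enumerate}
\item[(a)] If it learns all $(4p\ell+3k+1,k)$-languages, then it asks more than
  $p^2k!$ queries on one of them.
\item[(b)] If it learns all data deterministic session automata with $tb+1$
  registers and $C_0\,p\ell\,tb^22^b$ states, then it asks more than $p^2(b!)^t$
  queries on one of them. Here $C_0$ is an absolute constant.
\end{enumerate}
\end{thm}

\begin{proof}
Use the direct encoding for (a) and the refreshing encoding for (b). During the
first $p^2|\Pi|$ queries, the teacher answers as if the target were $G$, taking
counterexamples from Lemma~\ref{lem:fool}. Each query thus fixes the status of
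one word, and no hypothesis is confirmed. It remains to show that, at each of
these moments, some legitimate target agrees with $G$ on all the words so far.

Consider each of these words that is a chain and has a round whose bits are not a
palindrome. Choose one such round and put its pair into $X$. Then
$|X|\le p^2|\Pi|$. Let $P$ be the program given by Lemma~\ref{lem:match}.

A word that is not a chain lies in neither $L_P$ nor $G$. A chain in which all
rounds have palindromic bits lies in $L_P$ exactly when all its permutations are
$\id$, that is, exactly when it lies in $G$. Each remaining word has a round whose
pair is in $X$, and so lies in neither language. By Lemmas~\ref{lem:direct}
and~\ref{lem:refresh}, $L_P$ is a legitimate target.
\end{proof}

\begin{cor}\label{cor:lower}
For every $\gamma\ge1$ there is a constant $C$ such that the following holds for
$k\ge2$. Hypotheses are fresh-register automata with at most $(m\cdot k!)^\gamma$
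states in (1), and at most $(n\cdot k!)^\gamma$ states in (2) and (3). The implied
constants depend only on $\gamma$.
\begin{enumerate}
\item[(1)] If $m\ge Ck\log(2k)$, then learning $(m,k)$-languages takes
  $\Omega\bigl(m^2k!/\log^2(m\cdot k!)\bigr)$ queries.
\item[(2)] If $n\ge Ck^42^k$, then learning data deterministic session automata
  with $n$ states and $k$ registers takes
  $\Omega\bigl(n^2k!/(k^54^k\log^2(n\cdot k!))\bigr)$ queries.
\item[(3)] If $n=k^4$ and $k\to\infty$, then the task in (2) takes at least
  $2^{(1-o(1))k\log\log k}$ queries.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $\ell=\lceil\gamma\log(m\cdot k!)\rceil+1$ and
$p=\lfloor(m-3k-1)/(4\ell)\rfloor$. If $C$ is large, then $m\ge6k+2$ and
$m\ge8\ell$, so $p\ge m/(16\ell)$. Apply Theorem~\ref{thm:lower}(a).

For (2) and (3), take $\ell=\lceil\gamma\log(n\cdot k!)\rceil+1$ and apply
Theorem~\ref{thm:lower}(b). In (2), let $t=1$, $b=k-1$, and
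$p=\lfloor n/(C_0\ell k^22^k)\rfloor$, which is positive if $C$ is large. The
bound is $p^2(k-1)!$. In (3), let $p=1$, $b=\lfloor\log k\rfloor$, and
$t=\lfloor(k-1)/b\rfloor$. The targets have $O(k^3\log^2k)$ states, which is at
most $n$ for large $k$, and $(b!)^t\ge(b/e)^{k-b}$.
\end{proof}

The restriction on hypotheses is met by both of our learners and by that of
\cite{BHLM}, in the ranges of (1), (2), and (3) that concern them. Some
restriction is necessary, since the majority vote of the remaining candidates
would otherwise find the target with logarithmically many queries in their
number. Long counterexamples play no role. If hypotheses have $k$ registers, then
those of Lemma~\ref{lem:fool} have length polynomial in $k$ and $\ell$.

Taking $n=Ck^42^k$ in (2) shows that a bound of the form
$f(k)\cdot\mathrm{poly}(n,M)$ for such learners requires $f(k)\ge k!/2^{O(k)}$.
Corollary~\ref{cor:det} achieves $f(k)=k!\cdot2^{O(k)}$, even for the running
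time. The complexity is described in \cite{BHLM} as exponential in $k$ with a
constant base. The estimate proved there contains the factor $k!$, and we now see
that this factor cannot be replaced by $2^{O(k)}$.

\subsection{Arbitrary Hypotheses}

We finally drop all restrictions on hypotheses, except that a fixed
polynomial-time algorithm can evaluate them on data words. A learner runs in
\emph{polynomial time} if its running time is bounded by a polynomial in $n$,
$k$, and $M$.

\begin{thm}\label{thm:crypto}
If one-way functions exist, then data deterministic session automata cannot be
learned in polynomial time. The same holds for deterministic register automata.
\end{thm}

\begin{proof}
By \cite{HILL,GGM}, one-way functions yield pseudorandom functions
$F_\omega\colon\{0,1\}^h\to\{0,1\}$, with keys $\omega\in\{0,1\}^h$. That is,
$F_\omega(z)$ is computable in polynomial time, and no probabilistic
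polynomial-time oracle algorithm distinguishes $F_\omega$, for random $\omega$,
from a random function with non-negligible advantage. Fix a polynomial-time
constructible circuit of fan-in two for $(z,\omega)\mapsto F_\omega(z)$. Order
its wires topologically, with the output last.

\emph{The targets.} Let $\sigma\in\Sym_h$ with $\sigma(1)=2$, and put
$\sigma_0=\id$ and $\sigma_1=\sigma$. The automaton $\A_{\omega,\sigma}$ has a
separate group of $h$ registers for each wire. To \emph{store} a bit $\beta$ on a
wire, it writes $h$ fresh values into the registers
$\sigma_\beta(1),\dots,\sigma_\beta(h)$ of that group. To \emph{fetch} a wire, it
reads the registers $\sigma_\beta(1),\dots,\sigma_\beta(h)$ of the group, for
either $\beta$. The first register read determines $\beta$, which is the fetched
bit.

The automaton treats the wires in order. On a wire of $z$, it stores the bit
given by the label of the first letter. On a wire of $\omega$, it stores the bit
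of the key. At a gate, it fetches the arguments and stores the result. All other
labels must be $0$. It accepts after the last wire if it stored $1$ there. This
automaton is data deterministic and has size polynomial in $h$.

Let $w(z)$ be the word with input bits $z$ in which every fetch presents the
values of the wire in the order in which they were stored. Up to $\approx$, it
depends on neither $\omega$ nor $\sigma$. It is accepted exactly when
$F_\omega(z)=1$.

We claim that, for fixed $\omega$, a word $w$ that is not equivalent to any
$w(z)$ is accepted for at most one of the $(h-1)!$ choices of $\sigma$. An
accepted word has the form of some $w(z)$, except that each fetch may present the
values of its wire in another order. Consider the first fetch in $w$ whose order
$\varphi$ is not the identity. Up to this point the circuit has been evaluated
correctly, so the bit $\beta$ on the wire does not depend on $\sigma$. The fetch
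succeeds only if $\sigma_\beta\varphi\in\{\id,\sigma\}$. This forces
$\sigma=\varphi$ if $\beta=0$, and $\sigma=\varphi^{-1}$ if $\beta=1$.

\emph{The distinguisher.} Suppose that there is a polynomial-time learner. Let
$T=\mathrm{poly}(h)$ bound its time on these targets as long as all
counterexamples have the form $w(z)$. Given an oracle $f$, simulate the learner
for $T$ steps. Answer a membership query for a word equivalent to $w(z)$ by
$f(z)$, and every other membership query negatively. Equivalence queries are
answered by sampling, as in \cite{An88}. Draw $h$ independent random strings $z$.
If the hypothesis disagrees with $f(z)$ on one of the words $w(z)$, return this
word. Otherwise, output $1$. If the simulation ends in any other way, output $0$.

Let $f=F_\omega$, and let $h$ be so large that $T<(h-1)!$. By the claim, for every
outcome of the sampling, some $\sigma$ makes all answers correct for
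$\A_{\omega,\sigma}$. The learner must then submit a correct hypothesis within $T$
steps, so the output is $1$ at that point or earlier.

Let $f$ be a random function. Except with probability $\mathrm{poly}(h)/2^h$,
each sampled string differs from all strings on which $f$ was evaluated before.
On such a string, the hypothesis agrees with $f$ with probability $1/2$,
independently of the past. So the output is $1$ with probability at most
$\mathrm{poly}(h)/2^h$. This contradicts pseudorandomness.

Along each path, $\A_{\omega,\sigma}$ writes every register at most once. All
values read so far are therefore still stored, and replacing $\circledast$ by
$\odot$ does not change the language. The result is a deterministic register
automaton, which proves the second assertion.
\end{proof}

\section{Conclusion}

We have shown that, over a fixed set of labels, learning session languages of
index $m$ and bound $k$ takes $m^2k!$ queries, up to a factor polynomial in $k$
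and $\log m$ and a term logarithmic in the length of counterexamples. This holds
for hypotheses of any size polynomial in $m\cdot k!$. For data deterministic
automata with $n$ states, the corresponding number is $n^2k!$, up to a factor
$2^{O(k)}\log^3n$, once $n\ge Ck^42^k$. Under the existence of one-way functions,
other kinds of hypotheses do not lead to polynomial time.

We have not determined the complexity for data deterministic automata whose number
of states is polynomial in $k$. It lies between $2^{(1-o(1))k\log\log k}$ and
$2^{(1+o(1))k\log k}$. The gap arises because the automaton of
Lemma~\ref{lem:refresh} spends $2^b$ states to check that a pass visits each
thread once. We also leave open whether the polynomial number of equivalence
queries in Theorem~\ref{thm:halving} can be combined with the running time of
Corollary~\ref{cor:det}, and what the best bound is in terms of the number of
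states of a nondeterministic target.

\end{document}
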